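\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Statement}{Statement}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{Question}{Question}

\title{On the Jumps of the Maximum Degree\\ in Tensor Powers of a Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much can one additional vertex force the maximum degree of an induced subgraph to grow? For the $n$-fold tensor product of a triangle, Popova showed that the growth is a constant fraction of the degree of the whole graph, both after $3^{n-1}$ vertices and after $2\cdot3^{n-1}$ vertices. That proof combines a Friedgut--Kalai--Naor theorem for $\Z_3^n$ with a separate expander mixing argument for each jump.

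We prove both jumps by one short argument that uses only the eigenspaces of the graph and the Cauchy--Schwarz inequality. It gives the explicit constant $1/144$ for every $n$. In an appendix, we treat an arbitrary complete graph $K_k$, with a constant of the optimal order in $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Huang settled the sensitivity conjecture by means of the following result.

\begin{Theorem}[\cite{Huang}]
Any set containing more than half of the vertices of the hypercube $Q_n$ induces a subgraph with a vertex of degree at least $\sqrt n$.
\end{Theorem}

Since $Q_n$ is bipartite, a single vertex raises the smallest attainable maximum degree from $0$ to at least $\sqrt n$. Similar jumps were found for other bipartite Cayley graphs by Alon and Zheng~\cite{AZ} and by Potechin and Tsang~\cite{PT}, and for the tensor product of an expander with an edge by Garc\'ia-Marco and Knauer~\cite{GK}. Chau, Ellis, Friedgut, and Lifshitz~\cite{CEFL} found a sequence of jumps in Kneser graphs.

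\begin{Notation}
We write $\Delta(H)$ and $a(H)$ for the maximum and average degrees of a graph $H$, and $G[F]$ for the subgraph that a vertex set $F$ induces in $G$. The least value of $\Delta(G[F])$ over all sets $F$ of size $m$ is denoted by $\Delta_G(m)$.
\end{Notation}

\begin{Definition}
The tensor power $K_k^{\otimes n}$ is the graph on $\Z_k^n$ in which two vectors are adjacent when they differ in every coordinate. By a \emph{hyperplane} we mean a set of the form $\{x:x_i=b\}$. A set is \emph{canonical} if it has the form $\{x:x_i\in B\}$ for some $i\in[n]$ and $B\subseteq\Z_k$.
\end{Definition}

Popova~\cite[Theorem 6]{Popova} proved the following theorem with an unspecified absolute constant $c>0$.

\begin{Theorem}\label{thm-jump}
Let $c=1/144$. For every $n\geq1$,
\begin{enumerate}[a.]
\item $\Delta_{K_3^{\otimes n}}(3^{n-1})=0$ and $\Delta_{K_3^{\otimes n}}(3^{n-1}+1)>c\cdot2^n$;
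\item $\Delta_{K_3^{\otimes n}}(2\cdot3^{n-1})=2^{n-1}$ and $\Delta_{K_3^{\otimes n}}(2\cdot3^{n-1}+1)>2^{n-1}+c\cdot2^n$.
\end{enumerate}
\end{Theorem}

The proof in~\cite{Popova} begins by showing that a set of small degree has little Fourier weight above the first level. It then invokes the extension of the Friedgut--Kalai--Naor (FKN) theorem~\cite{FKN} to $\Z_3^n$, which Alon, Dinur, Friedgut, and Sudakov~\cite{ADFS} proved using hypercontractivity. This makes the set very close to a canonical one. That possibility is excluded by the expander mixing lemma, applied to a different bipartite graph for each jump.

\paragraph{Our results.}
We give a self-contained proof of Theorem~\ref{thm-jump} that needs neither an FKN theorem nor the analysis of bipartite subgraphs. Both parts follow from one statement about sets of exactly the critical size.

\begin{Theorem}\label{thm-rigid}
Let $q\in\{1,2\}$, and let $F\subseteq\Z_3^n$ have size $q\cdot3^{n-1}$. If
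$$\Delta(K_3^{\otimes n}[F])\leq\Big(\frac{q-1}{2}+\frac1{144}\Big)2^n,$$
then $F$ is canonical.
\end{Theorem}

The reason for the simplification is that we do not need $F$ to be very close to a canonical set. For $q=1$, say, it is enough that $F$ fill slightly more than half of one hyperplane $H$: if $F\neq H$, then $F\sd H$ spans more edges than the second largest eigenvalue permits. Such a hyperplane can be found by Cauchy--Schwarz.

Several ingredients come from earlier work. Our first step is the Hoffman-type computation used in~\cite{ADFS,Popova}. The reduction to sets of the critical size, and the idea that large first-level weight forces a dense star or hyperplane, appear in~\cite{CEFL} and~\cite[Appendix B]{Popova}. The fourth-moment inequality used for the latter purpose in~\cite[Lemma 2]{Popova} gives nothing at density $1/3$. Our Claim~\ref{cl-dense} uses the second-level weight instead, and begins by squaring the linear part, as in~\cite{FKN}. Finally, the eigenvalue bound is applied to a symmetric difference in~\cite[Section 3.2.3]{Popova}, where a set is compared with its translate in order to separate the maximum and average degrees. We compare it with a canonical set.

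\paragraph{Structure of the paper.}
Section~\ref{sec-tensor} contains the whole proof of Theorems~\ref{thm-jump} and~\ref{thm-rigid}. Section~\ref{sec-open} concerns the best constant. Appendix~\ref{sec-k}, which is not used elsewhere, treats $K_k^{\otimes n}$.

\section{The jumps for the tensor product}\label{sec-tensor}

\subsection{Fourier levels and the spectrum}

Let $G:=K_3^{\otimes n}$. Functions are real-valued, and expectations, densities, inner products, and $L_2$-norms refer to the uniform probability measure on $\Z_3^n$.

\begin{Notation}
\emph{Level $j$} is the span of the products $\phi_1(x_{i_1})\cdots\phi_j(x_{i_j})$, where $i_1,\ldots,i_j$ are distinct and each factor has mean zero. Levels $0,\ldots,n$ form an orthogonal decomposition of the space of all functions. For a set $S$, let $W_j=W_j(S)$ be the squared norm of the projection of $\un_S$ onto level $j$, with $W_j=0$ for $j>n$.
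\end{Notation}

Let $T$ be the operator that averages a function over the $2^n$ neighbors of a vertex. A mean-zero function $\phi$ on $\Z_3$ satisfies $\frac12(\phi(b+1)+\phi(b+2))=-\frac12\phi(b)$, so $T$ acts on level $j$ as multiplication by $(-\frac12)^j$. Hence, for a set $S$ of density $\mu>0$,
\begin{equation}\label{eq-spec}
\sum_{j\geq1}W_j=\mu-\mu^2,
\qquad
\mu\cdot\frac{a(G[S])}{2^n}=\langle\un_S,T\un_S\rangle=\mu^2+\sum_{j\geq1}\Big(-\frac12\Big)^jW_j.
\end{equation}

\subsection{Finding a dense hyperplane}

\begin{Claim}\label{cl-dense}
Let $S$ have density $\mu>0$, and let $M$ be the maximum of $|S\cap H|/|H|$ over all hyperplanes $H$. Then
$$M\geq\frac{W_1}{\mu}-\sqrt{2W_2}.$$
\end{Claim}

\begin{proof}
We may assume that $W_1>0$. Let $\ell=\sum_i\ell_i$ be the projection of $\un_S$ onto level~$1$, where $\ell_i$ is a mean-zero function of $x_i$. Then $\E[\un_S\ell]=W_1=\sum_i\|\ell_i\|^2$. Write
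$$\ell^2=\sum_i\ell_i^2+Q,\qquad Q:=2\sum_{i<j}\ell_i\ell_j.$$
Conditioning on $x_i$ gives $\E[\un_S\ell_i^2]\leq M\|\ell_i\|^2$. The terms of $Q$ lie in level $2$ and are pairwise orthogonal, so
$$\E[\un_SQ]\leq\sqrt{W_2}\,\|Q\|
\qquad\text{and}\qquad
\|Q\|^2=4\sum_{i<j}\|\ell_i\|^2\|\ell_j\|^2\leq2W_1^2.$$
By Cauchy--Schwarz,
$$W_1^2=\big(\E[\un_S\ell]\big)^2\leq\mu\,\E[\un_S\ell^2]\leq\mu\big(M+\sqrt{2W_2}\big)W_1.$$
Dividing by $\mu W_1$ proves the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-rigid} and~\ref{thm-jump}}

A canonical set $A$ of size $q\cdot3^{n-1}$ contains exactly $(q-1)2^{n-1}$ neighbors of each vertex in $A$, and exactly $q2^{n-1}$ neighbors of each vertex outside $A$.

\begin{proof}[Proof of Theorem~\ref{thm-rigid}]
Set $c:=1/144$ and $\alpha:=q/3$.

\medskip
\textbf{Step 1: $F$ differs from a canonical set on less than a third of the vertices.}

For both values of $q$ we have $\alpha-\alpha^2=\frac29$ and $\alpha^2-\frac19=\alpha\frac{q-1}2$. Thus~\eqref{eq-spec}, applied to $F$, gives
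$$\alpha c\geq\alpha\Big(\frac{a(G[F])}{2^n}-\frac{q-1}2\Big)
=\sum_{j\geq1}\Big(\frac12+\Big(-\frac12\Big)^j\Big)W_j
\geq\frac38\Big(2W_2+\sum_{j\geq3}W_j\Big).$$
Since $\frac83\alpha c\leq\frac1{81}$, we obtain $2W_2\leq\frac1{81}$ and $W_1\geq\frac29-\frac1{81}=\frac{17}{81}$.

Let $S$ be whichever of $F$ and its complement has density $1/3$. Complementation preserves $W_1$ and $W_2$, so Claim~\ref{cl-dense} provides a hyperplane $H$ in which $S$ has relative density
$$M\geq\frac{17}{27}-\frac19=\frac{14}{27}.$$
Let $A$ be $H$ if $q=1$, and the complement of $H$ if $q=2$. Then $A$ is canonical, $|A|=|F|$, and the set $D:=F\sd A=S\sd H$ has density $\gamma=\frac23(1-M)\leq\frac{26}{81}$.

\medskip
\textbf{Step 2: the difference is empty.}

Suppose that $D\neq\emptyset$. A vertex of $F\setminus A$ has $q2^{n-1}$ neighbors in $A$ and at most $(\frac{q-1}2+c)2^n$ neighbors in $F$. It therefore has at least $(\frac12-c)2^n$ neighbors in $A\setminus F$. As $|F\setminus A|=|D|/2$, it follows that $a(G[D])\geq(\frac12-c)2^n$. Now apply~\eqref{eq-spec} to $D$, using $(-\frac12)^j\leq\frac14$ for $j\geq1$:
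$$\frac12-\frac1{144}\leq\frac{a(G[D])}{2^n}\leq\gamma+\frac{1-\gamma}4\leq\frac12-\frac1{108}.$$
This is false, and so $F=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
Let $q\in\{1,2\}$. Among sets of size $q\cdot3^{n-1}$, the canonical ones induce maximum degree $(q-1)2^{n-1}$. By Theorem~\ref{thm-rigid}, all others induce maximum degree greater than $(q-1)2^{n-1}+c2^n$. This gives the two equalities.

Given a set of size $q\cdot3^{n-1}+1$, remove any vertex $x$ from it. If the remaining set is not canonical, it already induces maximum degree greater than $(q-1)2^{n-1}+c2^n$. If it is canonical, it contains $q2^{n-1}>(q-1)2^{n-1}+c2^n$ neighbors of $x$.
\end{proof}

\section{Open questions}\label{sec-open}

We chose $1/144$ to keep the arithmetic short, and the following question of Popova remains open.

\begin{Question}[\cite{Popova}]
How large can $c$ be in each part of Theorem~\ref{thm-jump}?
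\end{Question}

Random subsets of the examples of densities $4/9$ and $8/9$ in~\cite[Section 3.2.1]{Popova} show that $c$ cannot exceed $3/16$ in part~a or $5/32$ in part~b.

\appendix

\section{The analogue for $K_k^{\otimes n}$}\label{sec-k}

Popova~\cite[Appendix A.2]{Popova} also proved that $K_k^{\otimes n}$ has a jump at each density $q/k$ with $1\leq q\leq k-1$, with an unspecified constant depending on $k$. Here is an explicit form.

\begin{Statement}\label{st-k}
For all $k\geq3$, $1\leq q\leq k-1$, and $n\geq1$,
$$\Delta_{K_k^{\otimes n}}(qk^{n-1}+1)>\Big(q-1+\frac1{13k^2}\Big)(k-1)^{n-1}.$$
\end{Statement}

Define the levels and the weights $W_j$ on $\Z_k^n$ as before, and put $\lambda:=1/(k-1)$. Then~\eqref{eq-spec} holds with $(k-1)^n$ in place of $2^n$ and $-\lambda$ in place of $-\frac12$.

\subsection{Finding a dominant coordinate}

For general $q$, we replace Claim~\ref{cl-dense} by an inequality of FKN type. Results of this kind are known~\cite{ADFS,JOW,RS}. We take the use of $g^2-g$ from~\cite{FKN,ADFS} and the division into two blocks from~\cite{RS}. The proof is short because our function $g$ is built from two conditional expectations and is therefore bounded.

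\begin{Claim}\label{cl-coord}
Let $F\subseteq\Z_k^n$ have density $\alpha$. Put $f:=\un_F$, $v:=\alpha-\alpha^2$, $R:=\sum_{j\geq2}W_j$, $w_i:=\|\E[f\mid x_i]-\alpha\|^2$, and $w:=\max_iw_i$. Then $v(v-w)\leq\frac92R$.
\end{Claim}

\begin{proof}
For a partition $[n]=I\sqcup J$, let
$$\phi:=\E[f\mid x_I]-\alpha,\qquad\psi:=\E[f\mid x_J]-\alpha,\qquad g:=\alpha+\phi+\psi.$$
Then $g$ is the orthogonal projection of $f$ onto the space $U$ of sums of a function of $x_I$ and a function of $x_J$. This space contains levels $0$ and $1$, so $\|f-g\|^2\leq R$. Moreover, $g^2-g-2\phi\psi\in U$, the product $\phi\psi$ is orthogonal to $U$, and $-1\leq g\leq2$. Hence
$$2\|\phi\|\|\psi\|=\|2\phi\psi\|\leq\|g^2-g\|=\|(g-f)(g+f-1)\|\leq2\sqrt R.$$
Projecting $\phi$ and $\psi$ onto level $1$ gives $(\sum_{i\in I}w_i)(\sum_{j\in J}w_j)\leq R$. Averaging over all $2^n$ choices of $I$, and using $W_1=\sum_iw_i$, we get
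$$W_1(W_1-w)\leq\sum_{i\neq j}w_iw_j\leq4R.$$
Since $v=W_1+R\leq\frac14$, we conclude that $v(v-w)=W_1(W_1-w)+R(v+W_1-w)\leq\frac92R$.
\end{proof}

\subsection{The jumps at the densities $q/k$}

\begin{proof}[Proof of Statement~\ref{st-k}]
Set $\eta:=1/(13k^2)$ and $\alpha:=q/k$. A vertex outside a canonical set of density $\alpha$ has $q(k-1)^{n-1}$ neighbors in it. As in the proof of Theorem~\ref{thm-jump}, it therefore suffices to show that a set $F$ of density $\alpha$ inducing maximum degree at most $(q-1+\eta)(k-1)^{n-1}$ is canonical.

Use the notation of Claim~\ref{cl-coord}. Since $\alpha^2-\lambda v=\lambda\alpha(q-1)$, the analogue of~\eqref{eq-spec} gives
$$\lambda\alpha\eta\geq\sum_{j\geq2}\big(\lambda+(-\lambda)^j\big)W_j\geq\frac34\lambda R.$$
Choose $i$ with $w_i=w$, and put $p:=\E[f\mid x_i]$. Let $A$ be the union of $q$ hyperplanes $\{x_i=b\}$ on which $p$ is largest, and let $t$ be the minimum of $p$ on $A$. Then $(\un_A-p)(p-t)\geq0$ pointwise and $\E\un_A=\E p$, so $\E[f\un_A]=\E[p\un_A]\geq\E[p^2]=\alpha^2+w$. The density $\gamma$ of $F\sd A$ thus satisfies
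$$\gamma\leq2(v-w)\leq\frac{9R}v\leq\frac{12\eta}{1-\alpha}\leq\frac{12}{13k}.$$

Each vertex of $F\setminus A$ has at least $(1-\eta)(k-1)^{n-1}$ neighbors in $A\setminus F$. If $F\neq A$, the count in Step~2 yields $\lambda(1-\eta)\leq\gamma+\lambda^2(1-\gamma)$, that is,
$$\gamma\geq\frac1k\Big(1-\frac{\eta}{1-\lambda}\Big)\geq\frac{1-2\eta}k>\frac{12}{13k}.$$
Hence $F=A$.
\end{proof}

\paragraph{The dependence on $k$.}
In a bound valid for all $q$, the term $1/(13k^2)$ cannot be replaced by $2/(k-1)^2$. To see this, we apply random thinning to an example from~\cite[Appendix A.2]{Popova}. Take $q=k-2$ and $B:=\{x:x_1\neq0,\ x_2\neq0\}$. Then $(1-\lambda^2)|B|=qk^{n-1}$, and $B$ induces a regular graph of degree $(q-1+\lambda)(k-1)^{n-1}$. Since
$$(1-\lambda^2)(q-1+\lambda)=q-1+2\lambda^2-\lambda^3,$$
we may fix $\rho\in(1-\lambda^2,1)$ with $\rho(q-1+\lambda)<q-1+2\lambda^2$. Keep each vertex of $B$ independently with probability $\rho$. By the Chernoff bound and a union bound over the vertices, with probability tending to $1$ as $n\to\infty$, the resulting set has more than $qk^{n-1}$ vertices and induces maximum degree less than $(q-1+2\lambda^2)(k-1)^{n-1}$.

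\end{document}
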